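\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{df}[thm]{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Inv}{\mathrm{Inv}^{\bullet}}
\newcommand{\w}{\widetilde{w}}

\begin{document}
\title{Cohomological invariants of $\sM_{3,n}$ via twelve bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
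Di Lorenzo proved that, in characteristic different from $2$, level two
structures embed the cohomological invariants of $\Sp_6(2)$ into those of
$\sM_{3,n}$ and of $\sA_3$. We give an elementary proof. For mod $2$
coefficients it rests on one explicit plane quartic, whose $2$-torsion field
can be read off from the slopes of twelve bitangents.
\end{abstract}
\maketitle

\section*{Introduction}
A cohomological invariant of a group, in the sense of Serre \cite{GMS}, assigns
a cohomology class to each torsor over a field. Pirisi \cite{Pir} replaced
torsors with the points of an arbitrary algebraic stack.

For the stack $\sM_{3,n}$ of smooth $n$-pointed curves of genus three, the two
notions are linked by the Jacobian. The symplectic bases of its $2$-torsion
form an $\Sp_6(2)$-torsor, so every invariant of $\Sp_6(2)$ gives an invariant
of curves.

\begin{question}
Can a non-zero invariant of $\Sp_6(2)$ vanish on all smooth pointed curves of
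genus three?
\end{question}

Di Lorenzo showed that it cannot. The purpose of this paper is to give a
simpler proof of his result \cite{DL}.

\begin{thm-no-num}[Theorem \ref{thm:inj}, Corollary \ref{cor:basis}]
Let $\bfk$ be a field of characteristic $\neq2$, let $\M$ be a cycle module,
and let $\sX$ be $\sM_{3,n}$, $\sM_{3,n}^{\rm ct}$ or $\sA_3$, with $n\geq0$.
Then the pullback $\Inv(\sB\Sp_6(2),\M)\to\Inv(\sX,\M)$ is injective.
If $2\M=0$, its image is the free module
\[ \M^\bullet(\bfk)\langle 1,\w_2,f_3,\w_4,\w_6\rangle\subset\Inv(\sX,\M). \]
\end{thm-no-num}

Subscripts indicate degrees, and the $\w_d$ are Stiefel--Whitney classes of a
quadratic form of rank eight (see \S\ref{sub:basis}).

\subsection*{Strategy of proof}
If an invariant of a finite group vanishes on the generic torsor of a subgroup,
then it is killed by the index. For mod $2$ coefficients it is therefore enough
to realize, by one curve, the generic torsor of one subgroup of odd index.

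Let $H$ be the group of even signed permutations of $u_1,\dots,u_6$. We write
down a quartic over $\bfk(u_1,\dots,u_6)^H$ with twelve bitangents
\[ x+(u_i^2\pm u_i)\,y=\text{constant}. \]
Its $2$-torsion field then contains the $u_i$, so it has degree at least
$2^5\cdot6!$. The equation also exhibits a rational $2$-torsion point, so the
degree is at most $|\Sp_6(2)|/63$. The two numbers are equal, and $63$ is odd.
Two further curves, with elliptic or hyperelliptic components, take care of
odd torsion.

\subsection*{Relation with other works}
The proof in \cite{DL} passes through stacks of marked del Pezzo surfaces. It
extends to them Looijenga's $W(\mathsf E_7)$-equivariant parametrization by a
torus \cite{Loo}, compares markings with level structures by means of Aronhold
bases, and concludes from the unirationality of tori. We need none of these
steps. That route shows in addition that the level two torsor is versal, which
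we neither use nor reprove.

The closest earlier construction is due to Elsenhans and Jahnel \cite{EJ}. Over
any infinite field of characteristic $\neq2$, they realize every Galois action
on the $28$ bitangents that factors through the subgroup of index $63$. The
idea of prescribing the six degenerate members of a family of contact conics is
found in their work; the underlying geometry is classical
\cite[Chapter 6]{Dol}, \cite{Bru}. Their proof uses conic bundles on del Pezzo
surfaces and a monodromy argument that identifies the action exactly. We do not
rely on their theorem: we need only the generic curve and the \emph{order} of
its Galois group, and for this a count suffices. The shape of our equation,
with a flex at infinity, was suggested by Shioda's quartics \cite{Shi}.

Restriction to a subgroup of odd index is a standard device, and Serre
\cite{Ser} applies it to the corresponding subgroup of $W(\mathsf E_7)$.
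Hyperelliptic test curves are used to detect invariants in \cite{JPP}.

As in \cite{DL}, the list of generators is deduced from the invariants of
$W(\mathsf E_7)$, computed by Hirsch \cite{Hir} and Serre \cite{Ser}. That
computation plays no role in the proof of injectivity.

\subsection*{Structure of the paper}
Section \ref{sec:coh} recalls the general facts that we use, Section
\ref{sec:quartic} constructs the quartic, and Section \ref{sec:curves} proves
the theorem. The statements of Hirsch and Serre leave out general cycle modules
in characteristics $3$, $5$ and $7$; the only purpose of the final
\S\ref{sub:small} is to cover that case.

\subsection*{Notation and assumptions}
The base field $\bfk$ is arbitrary of characteristic $\neq2$, and $\M$ is a
cycle module over $\bfk$ \cite{Ros}. The stack $\sM_{3,n}^{\rm ct}$
parametrizes stable curves of compact type, and $\sA_3$ parametrizes
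principally polarized abelian threefolds. For a curve of compact type over $K$
with Jacobian $J$, we write $K(J[2])$ for the Galois extension generated by the
$2$-torsion points. The group $\Sp_6(2)$ has order
$1451520=2^9\cdot3^4\cdot5\cdot7$ and is transitive on the $63$ non-zero
vectors of $(\ZZ/2)^6$.

\section{Cohomological invariants}\label{sec:coh}
\subsection{Basic definitions}
An element $\alpha$ of $\Inv(\sX,\M)$ assigns a class
$\alpha(\xi)\in\M^\bullet(K)$ to each point $\xi\in\sX(K)$, for $K$ finitely
generated over $\bfk$, compatibly with field extensions and specialization
\cite{Pir}. When $\sX=\sB G$ with $G$ a finite group, the points are the
$G$-torsors and one recovers Serre's notion.

We quote the two basic properties of such invariants. They are proved in
\cite[Part I, \S\S11--12]{GMS} for Galois cohomology and in
\cite[2.7, 3.5--3.7]{GH} for cycle modules.

\begin{prop}\label{prop:basic}
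Let $G$ be a finite group and $\alpha\in\Inv(\sB G,\M)$.
\begin{enumerate}
\item Let $T$ be a $G$-torsor over a regular local ring $R$, essentially of
finite type over $\bfk$, with fraction field $K$ and residue field $\kappa$.
Then $\alpha(T_K)$ has zero residue at each prime of height one. If
$\alpha(T_K)=0$, then $\alpha(T_\kappa)=0$.
\item Let $G$ act faithfully and linearly on the variables of
$L=\bfk(u_1,\dots,u_N)$. If $\alpha$ vanishes on the torsor $L/L^G$, then
$\alpha=0$.
\end{enumerate}
\end{prop}

We call an extension $L/L^G$ as in (2) a \emph{generic $G$-torsor}.

\subsection{Restriction to subgroups}
The following lemma is also standard.

\begin{lm}\label{lm:index}
If $\alpha\in\Inv(\sB G,\M)$ restricts to zero on a subgroup $H\subset G$,
then $[G:H]\,\alpha=0$.
\end{lm}
\begin{proof}
Let $T$ be a $G$-torsor over $K$, and write
$T/H=\coprod_j\operatorname{Spec}K_j$. Over $K_j$ the torsor $T$ is induced
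from $H$, so $\alpha(T)$ becomes zero there. Taking the norm gives
$[K_j:K]\,\alpha(T)=0$, and the degrees $[K_j:K]$ add up to $[G:H]$.
\end{proof}

\section{A plane quartic}\label{sec:quartic}
In this section $L=\bfk(u_1,\dots,u_6)$, and $H$ is the group of signed
permutations of the $u_i$ with an even number of sign changes. We put $K=L^H$,
so that
\begin{equation}\label{eq:count}
[L:K]=2^5\cdot6!=23040=|\Sp_6(2)|/63 .
\end{equation}

\begin{prop}\label{prop:quartic}
There is a smooth plane quartic $C$ over $K$, with a $K$-point, such that
$K(J[2])=L$.
\end{prop}

\subsection{The equation}
The polynomial $f(s)=\prod_i(s-u_i^2)$ and the element $c=u_1\cdots u_6$ are
defined over $K$, and $f(0)=c^2$. Matching the coefficients of $s^5$ and $s^4$,
which only requires dividing by $2$, we find $a,b\in K$ and then
$r_0,r_1,r_2\in K$ with
\[ f(s)=(s^3+as^2+bs+c)^2-s^5+r_2s^3+r_1s^2+r_0s. \]
Let $x,y$ be affine coordinates on the plane, and set
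\[ A(s)=s^3+as^2+(b+y)s+c,\qquad B(s)=s^2+ys+x. \]
In $f-A^2+sB^2$ the terms of degree $6$, $5$, $4$ and $0$ in $s$ cancel. What
remains is
\begin{equation}\label{eq:key}
f(s)-A(s)^2+sB(s)^2=s\,q(s),\qquad q(s)=Q_2s^2+Q_1s+Q_0,
\end{equation}
where
\begin{align*}
Q_2&=y^2+2x-2ay+r_2,\\
Q_1&=2xy-y^2-2by+r_1,\\
Q_0&=x^2-2cy+r_0.
\end{align*}
We define $C\subset\PP^2_K$ by the vanishing of the discriminant of $q$:
\begin{equation}\label{eq:disc}
F:=Q_1^2-4Q_0Q_2=(2sQ_2+Q_1)^2-4Q_2\,q(s).
\end{equation}
The second equality holds for every $s$. Finally we put
$g(u)=A(u^2)+uB(u^2)$, so that \eqref{eq:key} becomes
\begin{equation}\label{eq:split}
u^2q(u^2)=f(u^2)-g(u)\,g(-u).
\end{equation}

\begin{lm}\label{lm:smooth}
The quartic $C$ is smooth and contains the point $(1:0:0)$.
\end{lm}
\begin{proof}
The part of degree four of $F$ is $y^3(y-4x)$. Hence the points at infinity are
$(1:4:0)$, where $C$ meets the line at infinity transversally, and $(1:0:0)$,
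which is smooth because $x^3$ has coefficient $-8$ in $F$. Suppose that $P$ is
a singular geometric point in the affine plane.

Assume first that $Q_2(P)\neq0$. Then at $P$ the polynomial $q(s)$ has a double
root $s_0$. Differentiating \eqref{eq:disc} with $s=s_0$ fixed, we see that
$\partial_xq(s_0)$ and $\partial_yq(s_0)$ vanish at $P$. By \eqref{eq:key},
\[ \partial_xq=2B,\qquad\partial_yq=2(sB-A), \]
so $A(s_0)=B(s_0)=0$ at $P$. Then $s_0$ is a multiple root of
$f=sq+A^2-sB^2$, whereas the roots $u_i^2$ are distinct.

Assume now that $Q_2(P)=0$. Then $Q_1(P)=0$ and $0=\partial_xF(P)=-8Q_0(P)$, so
$q$ is the zero polynomial at $P$. By \eqref{eq:split} we have
$f(u^2)=g(u)g(-u)$ there. The roots of $g=u^6+u^5+\cdots$ are thus
$\pm u_1,\dots,\pm u_6$ for some choice of signs, and their sum is $-1$. This
contradicts the algebraic independence of the $u_i$.
\end{proof}

\subsection{Bitangents and two-torsion}
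We use the Riemann--Mumford relation \cite{Mum}: if $\theta$ is a theta
characteristic on a smooth curve in characteristic $\neq2$, then
\[ \mu_\theta(\eta)=h^0(\theta\otimes\eta)+h^0(\theta)\bmod2 \]
is a quadratic form on $J[2]$ whose associated bilinear form is the Weil
pairing. It follows that
$\mu_{\theta\otimes\xi}=\mu_\theta+\langle\xi,\cdot\rangle$ for $\xi\in J[2]$.
The pairing is non-degenerate, so $\mu_\theta$ determines $\theta$.

\begin{lm}\label{lm:lower}
The field $K(J[2])$ contains $L$.
\end{lm}
\begin{proof}
Let $u$ be one of the twelve elements $\pm u_i$. The equation $g(u)=0$, divided
by $u$, defines a line
\[ \ell_u\colon\quad x+(u^2+u)\,y=\text{constant}. \]
As $f(u^2)=0$, the conic $q(u^2)$ vanishes on $\ell_u$ by \eqref{eq:split}, and
so $F$ restricts to a square on $\ell_u$ by \eqref{eq:disc}. Hence $\ell_u$
cuts out a divisor $2D_u$ on $C$, and $\theta_u=\Ocal_C(D_u)$ is a theta
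characteristic. A smooth quartic is not hyperelliptic, so $\theta_u$ determines
$D_u$ and therefore $\ell_u$.

Let $\sigma\in\operatorname{Aut}(\overline K/K)$ act trivially on $J[2]$. Since
$\sigma$ preserves $h^0$, we have $\mu_{\sigma\theta_u}=\mu_{\theta_u}$. Thus
$\sigma$ fixes $\theta_u$, the line $\ell_u$, and the coefficient $u^2+u$.
Taking $u=u_i$ and $u=-u_i$ and subtracting, we find that $\sigma$ fixes $2u_i$.
\end{proof}

\begin{lm}\label{lm:upper}
The group $J[2]$ contains a non-zero Galois invariant element.
\end{lm}
\begin{proof}
Regard the $Q_i$ as quadratic forms on $\PP^2$. On $C$ we have
\[ \operatorname{div}Q_0+\operatorname{div}Q_2=2\operatorname{div}Q_1. \]
The two divisors on the left are disjoint, because a common point would be a
zero of all three $Q_i$ and so a singular point of $C$. Hence
$\operatorname{div}Q_2=2D$, and $\Ocal_C(D)\otimes\Ocal_C(-1)$ is a Galois
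invariant element of $J[2]$.

If this element were trivial, $D$ would be cut out by a line. Over
$\overline K$ the form $Q_2$ would then agree with the square of a linear form
on $C$, and hence on $\PP^2$. This is impossible, since $Q_2$ has degree one
in $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
By Lemma \ref{lm:smooth} the quartic $C$ is smooth and has a $K$-point. By
Lemma \ref{lm:upper} the Galois group of $K(J[2])/K$ is a subgroup of
$\Sp_6(2)$ fixing a non-zero vector, so its order is at most $|\Sp_6(2)|/63$.
By \eqref{eq:count}, the inclusion of Lemma \ref{lm:lower} is an equality.
\end{proof}

\section{Moduli of curves of genus three}\label{sec:curves}
From now on $G=\Sp_6(2)$. The torsor of symplectic bases of the $2$-torsion
gives morphisms
\begin{equation}\label{eq:chain}
\sM_{3,n}\longrightarrow\sM_{3,n}^{\rm ct}\longrightarrow\sA_3
\longrightarrow\sB G.
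\end{equation}

\begin{thm}\label{thm:inj}
For every $n\geq0$, every cycle module $\M$ and every stack $\sX$ in
\eqref{eq:chain}, the pullback $\Inv(\sB G,\M)\to\Inv(\sX,\M)$ is injective.
\end{thm}

\subsection{Test curves}
\begin{df}
A \emph{test curve} with group $H$ is a point of $\sM_{3,n}^{\rm ct}(K)$, for
some field $K$, such that $K(J[2])/K$ is a generic $H$-torsor.
\end{df}

\begin{lm}\label{lm:test}
Suppose that $\alpha\in\Inv(\sB G,\M)$ pulls back to zero on $\sM_{3,n}$. If
there is a test curve with group $H$, then $\alpha$ is killed by $|G|/|H|$.
\end{lm}
\begin{proof}
The stack $\sM_{3,n}^{\rm ct}$ is smooth and contains $\sM_{3,n}$ as a dense
open substack \cite{Knu}. Like any field-valued point of an algebraic stack,
the test curve lifts to a $K$-point of a smooth chart
\cite[Th\'eor\`eme 6.3]{LMB}. Proposition \ref{prop:basic}(1), applied to the
local ring of the chart at this point, shows that $\alpha$ vanishes on the
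level two torsor of the test curve.

That torsor is induced from the generic $H$-torsor $K(J[2])/K$, along the
embedding $H\hookrightarrow G$ given by the action on $J[2]$. So $\alpha$
restricts to zero on $H$ by Proposition \ref{prop:basic}(2), and Lemma
\ref{lm:index} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By \eqref{eq:chain} it suffices to treat $\sX=\sM_{3,n}$. By the forgetful
morphisms we may assume $n\geq2$. Let $\alpha$ be in the kernel.

Attach a projective line with $n$ marked points to the quartic of Proposition
\ref{prop:quartic} at its rational point. The Jacobian does not change, so this
is a test curve, and Lemma \ref{lm:test} with \eqref{eq:count} gives
$63\,\alpha=0$. When $2\M=0$, the proof is complete.

For general $\M$, let $(h,m)$ be $(3,1)$ or $(1,3)$. Take
$L=\bfk(t_i,u_{ij})$, with $1\leq i\leq m$ and $1\leq j\leq2h+1$, and let
$H=S_{2h+1}\wr S_m$ permute the variables in the natural way. For each $i$,
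glue the smooth projective curve of genus $h$
\[ C_i\colon\quad y^2=\prod_j(x-u_{ij}) \]
to $\PP^1_L$ by identifying its point at infinity $\infty_i$ with $t_i$. Mark
$n$ further points of $\PP^1$ rational over $L^H$. The group $H$ acts
semilinearly on the resulting stable curve, which therefore descends to a point
of $\sM_{3,n}^{\rm ct}(L^H)$.

The $2$-torsion of its Jacobian is generated by the classes
$(u_{ij},0)-\infty_i$. These are pairwise distinct and rational over $L$, and
$H$ permutes them faithfully. We thus have test curves with groups of order
$5040$ and $1296$, so $288\,\alpha=1120\,\alpha=0$. Since
$\gcd(63,288,1120)=1$, we conclude that $\alpha=0$.
\end{proof}

\subsection{Cohomological invariants of $\Sp_6(2)$}\label{sub:basis}
For the rest of the paper we assume $2\M=0$. Invariants $b_i$ with values in
mod $2$ Milnor K-theory are said to form a \emph{basis} if every invariant with
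values in $\M$ is uniquely $\sum b_im_i$ with $m_i\in\M^\bullet(\bfk)$.

The Weyl group $W=W(\mathsf E_7)$ is isomorphic to $G\times\{\pm1\}$, the
second projection being the determinant \cite[Chapter 4, \S8]{CS}. It acts on
the lattice $\mathsf E_8$, and preserves the quadratic form
$\frac12\,v\cdot v$ on $\mathsf E_8\otimes\bfk$. Twisting by a $W$-torsor gives
a form of rank eight, and $\w_d$ denotes its $d$-th Stiefel--Whitney class. In
particular, $\w_1$ is the class of the determinant character.

\begin{prop}[{Hirsch \cite[8.2]{Hir}, Serre \cite{Ser}}]\label{prop:E7}
There is an invariant $f_3$ of degree three such that
$1,\w_1,\dots,\w_7,f_3,\w_1f_3$ is a basis of $\Inv(\sB W,\M)$.
\end{prop}

\begin{cor}\label{cor:basis}
The restrictions to $G$ of $1,\w_2,f_3,\w_4,\w_6$ form a basis of
$\Inv(\sB G,\M)$.
\end{cor}
\begin{proof}
Let $b$ range over these five invariants. Stiefel--Whitney classes satisfy
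$\w_{2i+1}=\w_1\w_{2i}$ \cite[Part I, 17.4]{GMS}, so the basis of Proposition
\ref{prop:E7} consists of the $b$ and the $\w_1b$. The product formula
\cite[Proposition 2.5]{Hir} reads
\[ \Inv(\sB W,\M)=\Inv(\sB G,\M)\oplus\w_1\Inv(\sB G,\M). \]
Hence restriction to $G$ is surjective, with kernel $\w_1\Inv(\sB W,\M)$. As
$\w_1^2=\{-1\}\w_1$, this kernel is the span of the $\w_1b$, and the $b$ form a
basis of the quotient.
\end{proof}

\subsection{Small characteristics}\label{sub:small}
Hirsch assumes that the characteristic does not divide $|W|$, and Serre works
with Galois cohomology. For completeness we check that Proposition
\ref{prop:E7} holds without either restriction. The method is theirs, and the
next lemma follows the outline in \cite{Ser}. A \emph{cube} is a subgroup
generated by commuting reflections.

\begin{lm}\label{lm:cubes}
An invariant $\alpha\in\Inv(\sB W,\M)$ that vanishes on all cubes is zero.
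\end{lm}
\begin{proof}
The subgroup $W(\mathsf A_1)\times W(\mathsf D_6)$ has index $63$ in $W$. By
Lemma \ref{lm:index}, it suffices to prove the statement for the groups
$W(\mathsf A_1)^e\times W(\mathsf D_r)$ with $r=2,4,6$. We do so over all base
fields, by induction on $r$. For $r=2$ the group is itself a cube. For $r>2$ we
reduce to $e=0$, by fixing a torsor under the first factor and taking its field
of definition as the base field.

Let $W(\mathsf D_r)$ act on $\mathbb A^r$ by even signed permutations, and put
$L=\bfk(\mathbb A^r)$. The quotient $Y$ is an affine space. Let
$\gamma\in\M^\bullet(\bfk(Y))$ be the value of $\alpha$ on $L/\bfk(Y)$. The only
branch divisor is the image $\Delta$ of the hyperplane $u_1=u_2$, and $\gamma$
has no residue elsewhere by Proposition \ref{prop:basic}(1).

The decomposition group of this hyperplane is
$Z=W(\mathsf D_2)\times W(\mathsf D_{r-2})$, so $\gamma$ vanishes over $L^Z$ by
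induction. The valuation that the hyperplane induces on $L^Z$ has ramification
index one and trivial residue extension over $\Delta$. Hence the residue of
$\gamma$ at $\Delta$ is zero as well \cite[R3a]{Ros}.

By homotopy invariance \cite[Propositions 2.2 and 8.6]{Ros}, the class $\gamma$
comes from $\M^\bullet(\bfk)$, and this group injects into $\M^\bullet(L)$.
Over $L$ the torsor is trivial, so $\gamma=0$. Proposition \ref{prop:basic}(2)
gives $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E7}]
We use the description of $\mathsf E_7$ by the Hamming code \cite{CS}. There
are orthogonal roots $\beta_1,\dots,\beta_7$, indexed by the points of the Fano
plane, such that $W$ induces every collineation on them and the $56$ minimal
vectors of the dual lattice are $\frac12(\pm\beta_i\pm\beta_j\pm\beta_l)$ with
$\{i,j,l\}$ a line. Let $E\simeq(\ZZ/2)^7$ be generated by the reflections in
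the $\beta_i$. Every cube is conjugate to a subgroup of $E$
\cite[Remark 2.4]{Hir}. By Lemma \ref{lm:cubes}, restriction embeds
$\Inv(\sB W,\M)$ into the part of $\Inv(\sB E,\M)$ fixed by the collineations.

An $E$-torsor is a list of square classes $(a_1,\dots,a_7)$, and the symbols
$x_I=\prod_{i\in I}\{a_i\}$ form a basis of $\Inv(\sB E,\M)$ \cite[3.2]{Hir}.
The collineations have one orbit on the subsets $I$ of each size, except for
sizes $3$ and $4$, where $I$ may or may not contain a line. Put
\[ \sigma_d=\sum_{|I|=d}x_I,\qquad\lambda=\sum_{I\text{ a line}}x_I. \]
The sum over the $4$-subsets containing a line is
$\sigma_1\lambda+\{-1\}\lambda$. Hence the fixed part has basis
$\sigma_0,\dots,\sigma_7,\lambda,\sigma_1\lambda$.

On an $E$-torsor our form of rank eight is $\langle a_1,\dots,a_7,1\rangle$, so
$\w_d$ restricts to $\sigma_d$. The action on the $56$ minimal vectors attaches
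an \'etale algebra to each $W$-torsor; let $\tau$ be its trace form. On an
$E$-torsor,
\[ \tau=\sum_{\{i,j,l\}\text{ a line}}
\langle2\rangle\langle1,a_i\rangle\langle1,a_j\rangle\langle1,a_l\rangle. \]
Let $\mathfrak I$ be the fundamental ideal of the Witt ring, and let
$e_d\colon\mathfrak I^d/\mathfrak I^{d+1}\simeq\mathrm K_d^{\rm Mil}/2$ be the
isomorphisms of \cite{OVV}. By Lemma \ref{lm:cubes}, first $e_1(\tau)$ and then
$e_2(\tau)$ vanish on all $W$-torsors. So $e_3(\tau)$ is an invariant of $W$.
Its restriction to $E$ is the sum of the $\{-a_i,-a_j,-a_l\}$, which is
$\lambda$ plus a combination of $\sigma_0,\sigma_1,\sigma_2$. Subtracting the
same combination of $1,\w_1,\w_2$ gives an invariant $f_3$ that restricts to
$\lambda$. The ten invariants of the statement now restrict to a basis of the
fixed part, so they form a basis of $\Inv(\sB W,\M)$.
\end{proof}

\end{document}
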